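\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Failure of geometric control for rough damping]{Failure of Geometric Control for Waves with Slightly Unbounded Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed Riemannian manifold of dimension at least two, we construct a damping whose averages along geodesics are all close to $1$, but for which the energy of waves has no uniform decay. The damping can be placed in any prescribed integrability class short of $L^\infty$. Thus the generalized geometric control condition of Burq and G\'erard is not sufficient for stabilization in any such class. On $\R^d$ the damping can be smooth and grow arbitrarily slowly. We do not decide the Burq--G\'erard conjecture itself, which concerns bounded damping, but we show that its constants must degenerate exponentially with the dimension. The proofs use a family of screens which a wave beam crosses almost without loss, although every ray is stopped by all but two of them.
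\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $d\geq 2$, or Euclidean $\R^d$. Fix $m\geq 0$ and write $P_0=\p_t^2-\Delta_g+m$. We study the damped wave equation
\begin{equation}\label{eq:dwe}
P_0u+a(x)\p_tu=0,\qquad (u,\p_tu)|_{t=0}\in C_c^\infty(M)\times C_c^\infty(M),
\end{equation}
where $a\geq 0$. The energy
\[
E(u,t)=\frac12\int_M |\p_tu|^2+|\nabla u|^2+m|u|^2\,dx
\]
is non-increasing in $t$. We ask whether its decay is governed by the integrals of $a$ along geodesics.

\begin{definition}
Let $\Ec_a(T)=\sup E(u,T)/E(u,0)$, the supremum being over solutions of \eqref{eq:dwe} with non-zero energy. Uniform stabilization holds if $\Ec_a(T)\to0$ as $T\to\infty$.
\end{definition}

When $M$ is closed and $a$ is continuous, uniform stabilization is equivalent to a positive lower bound for the integrals of $a$ over all geodesics of some fixed length. A measurable function has no values on an individual geodesic, so Burq and G\'erard \cite{BG20} replaced geodesics by thin tubes.

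\begin{definition}
Let $\Gamma(\gamma,r)$ be the $r$-neighborhood of a geodesic segment $\gamma$. The generalized geometric control condition (GGCC) holds if, for some $T_0>0$,
\[
\liminf_{r\to0}\ \inf_{\operatorname{length}(\gamma)=T_0}\ \frac{1}{\vol\Gamma(\gamma,r)}\int_{\Gamma(\gamma,r)}a\,dx>0 .
\]
\end{definition}

They proved that the GGCC is necessary for uniform stabilization when $a\in L^\infty(M)$, and conjectured that it is also sufficient. The condition makes sense for every integrable $a$. Our main result shows that no integrability assumption weaker than boundedness makes it sufficient, on any closed manifold of dimension at least two.

\begin{theorem}\label{thm:main}
Let $M$ be closed, let $0<\delta<1$, and let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing. There exists $a\geq0$ in $\bigcap_{p<\infty}L^p(M)$ such that
\begin{enumerate}
\item $\int_M\Phi(a)\,dx<\infty$ and $\vol\{a\neq1\}\leq\delta$,
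\item the GGCC holds, and for almost every unit speed geodesic $c$,
\[
\Big|\int_0^1a(c(t))\,dt-1\Big|\leq\delta,
\]
\item $\Ec_a(T)=1$ for all $T>0$.
\end{enumerate}
\end{theorem}

So rays can hardly distinguish $a$ from the constant damping $1$, while some waves keep almost all of their energy for an arbitrarily long time. On $\R^d$ this can happen with a smooth damping.

\begin{theorem}\label{thm:Rd}
Let $M=\R^d$, let $0<\delta<1$, and let $\mu:[0,\infty)\to[1,\infty)$ tend to infinity. There exists $a\in C^\infty(\R^d)$ with $0\leq a(x)\leq\mu(|x|)$, whose integral over every unit segment lies in $[1-\delta,1+\delta]$, and such that $\Ec_a(T)=1$ for all $T>0$.
\end{theorem}

For bounded damping the same mechanism has a quantitative consequence.

\begin{theorem}\label{thm:sphere}
For every $0<\delta<1$ there exist $c,d_0>0$ with the following property. If $d\geq d_0$, then there are a Borel set $\omega\subset\mathbb S^d$ and $L^2$-normalized Laplace eigenfunctions $\varphi_i$, with eigenvalues tending to infinity, such that
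\begin{enumerate}
\item every great circle has at least the fraction $1-\delta$ of its length in $\omega$,
\item $\int_\omega|\varphi_i|^2\,dx\leq e^{-cd}$ for all $i$.
\end{enumerate}
In particular $\Ec_{\mathbf 1_\omega}(T)\geq\frac14$ for $T\leq \frac14e^{cd}$.
\end{theorem}

\begin{remark}\normalfont
\begin{enumerate}
\item The conjecture as posed in \cite{BG20}, for $a\in L^\infty$ on a fixed manifold, is neither proved nor disproved here. Our results show that any lower bound for the decay rate must depend on $\|a\|_{L^\infty}$, even when the geodesic averages are bounded above and below. It must also be exponentially small in $d$, even when $0\leq a\leq1$.
\item For $m=1$, Burq and Joly \cite{BJ16} obtain uniform stabilization on $\R^d$ from a lower bound on the segment integrals of a bounded, uniformly continuous damping. By Theorem \ref{thm:Rd}, these assumptions cannot be replaced by smoothness together with an arbitrarily slow growth bound.
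\item Large damping can prevent uniform decay at low frequencies, when it is not form bounded by $1-\Delta$; see \cite[Proposition 1.1]{AGRS26}. That obstruction is absent from Theorem \ref{thm:Rd}. Indeed, the upper bound on segment integrals and the one-dimensional Sobolev inequality give $\int a|u|^2\leq C\|u\|_{H^1}^2$. The waves we construct have high frequency and avoid the damping.
\item In Theorem \ref{thm:sphere} the set $\omega$ does not depend on the frequency. For a continuous function $a$, by contrast, Egorov's theorem bounds $\liminf\int a|\varphi_i|^2$ from below by the smallest average of $a$ over a great circle.
\end{enumerate}
\end{remark}

Theorems \ref{thm:main} and \ref{thm:Rd} come from iterating a statement about smooth dampings. For a continuous function $f$ let
\[
\|f\|_{\mathcal G}=\sup\Big|\int_If(c(t))\,dt\Big|,
\]
where $c$ ranges over unit speed geodesics and $I$ over intervals of length at most $1$.

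\begin{proposition}\label{prop:step}
Let $b\geq0$ be a smooth function on $M$, with $b=1$ if $M=\R^d$, and let $T,\e>0$. There exists $B\geq1$ such that, for all small $h>0$, there are $a_h\in C^\infty(M)$ and $v_h\in C_c^\infty([0,T]\times M)$ satisfying
\begin{enumerate}
\item $0\leq a_h\leq Bb$, and $a_h-b$ has compact support whose volume tends to $0$ with $h$,
\item $\|a_h-b\|_{\mathcal G}\leq\e$,
\item $E(v_h,0)=1$ and
\[
\int_0^T\|P_0v_h(t)\|_{L^2}\,dt+\int_0^T\!\!\int_Ma_h|\p_tv_h|^2\,dx\,dt\leq\e .
\]
\end{enumerate}
\end{proposition}

\subsection{Conventions}
We write $n=d-1$ and $D=-i\nabla$. All geodesics have unit speed. On a closed manifold our dampings lie in $L^p$ for all finite $p$. Multiplication by $a$ is then infinitesimally bounded from $H^1$ to $L^2$, so \eqref{eq:dwe} has a unique solution in $C(H^2)\cap C^1(H^1)\cap C^2(L^2)$. On $\R^d$ our dampings are smooth, and solutions are smooth with compact spatial support. In both cases the energy may be differentiated in the usual way.

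\subsection{Literature Review}
The role of geometric control in stabilization was established in \cite{Ral69,RT74,BLR92}. Lebeau \cite{Leb96} expressed the optimal decay rate in terms of geodesic averages and the spectrum. Averaged conditions are sufficient on $\R^d$ \cite{BJ16} and for time-dependent damping \cite{Kle25}, in both cases for bounded, uniformly continuous coefficients.

For discontinuous damping, sufficiency of the GGCC was proved in \cite{BG20} for linear combinations of indicator functions of polygons on $\mathbb T^2$. Rouveyrol \cite{Rou24} treated polyhedral damping on tori of higher dimension. Jaye and Sethi \cite{JS26} recently proved sufficiency for $a\in H^{1/2}(\mathbb T^2)\cap L^\infty(\mathbb T^2)$.

Unbounded damping is studied in \cite{FST18,AGRS26,Sny26}, among other works. In \cite{AGRS26} it is suggested that geometric control should continue to govern high frequencies. A related comparison between waves and line integrals, with an upper bound in place of a lower bound, is the Mizohata--Takeuchi conjecture, which was disproved by Cairo \cite{Cai25}.

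The algebraic fact behind our construction comes from quantum information. Three commuting phase space translations can have product $-1$ even though their displacement vectors sum to zero. It is used in this form in \cite{ABSRG15}; see also \cite{MP01}, and \cite{GKP01} for approximate joint eigenvectors of such translations. In optical terms it is a version of the Talbot effect. The new step is to impose this relation simultaneously on every triple from an arbitrarily long list of points of an arbitrary geodesic.

\subsection{Outline of the Proof}

\subsubsection{Outline of the Screen Construction}
Within distance $\sqrt h$ of a geodesic, a wave of frequency $1/h$ is described by a Schr\"odinger equation with quadratic potential, and the neighboring rays are described by Jacobi fields. Fix $N$ points on the geodesic. For each triple of points we choose three periodic gratings, one at each point, so that no Jacobi field passes through the openings of all three. We can arrange that the operators defining all of these gratings almost commute. An approximate joint eigenvector is then a wave which passes through the openings of every grating.

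\subsubsection{Outline of the Proofs of the Theorems}
Inside a thin tube we remove the damping and concentrate it on the opaque parts of $N$ thin screens. A ray can evade only two screens, so its total damping hardly changes when $N$ is large. The wave evades all of them. The thinness of the screens forces $B$ in Proposition \ref{prop:step} to be large, but $B$ does not depend on $h$, so the tube can be made as small as we like. For Theorem \ref{thm:sphere} we keep the damping bounded, and instead use different transverse coordinates to cover different parts of the geodesic.

\subsubsection{Structure of the Paper}
Section \ref{s:dynamics} collects facts about the transverse dynamics. The screens are built in Section \ref{s:screens}. Section \ref{s:reduce} deduces Theorems \ref{thm:main} and \ref{thm:Rd} from Proposition \ref{prop:step}, which is proved in Section \ref{s:beams}. Section \ref{s:sphere} contains the proof of Theorem \ref{thm:sphere}.

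\section{Transverse Dynamics}\label{s:dynamics}
In this section and the next, $K(s)$ is a smooth real symmetric $n\times n$ matrix and $\ell>0$ is fixed. Constants denoted $C$ depend only on $K$ and $\ell$.

\subsection{Jacobi Fields}
A Jacobi field is a real solution of $J''+KJ=0$. We set
\[
\|J\|=|J(0)|+|J'(0)|,\qquad \sigma(Z,J)=Z'\cdot J-Z\cdot J' .
\]
The Wronskian $\sigma$ does not depend on $s$, and is a symplectic form on the space of Jacobi fields. The subspace $L_s=\{Z:Z(s)=0\}$ is Lagrangian. Two distinct times $s,s'$ are conjugate if $L_s\cap L_{s'}\neq\{0\}$.

\begin{lemma}\label{l:jacobi}
\begin{enumerate}
\item For $s\in[0,\ell]$ we have $C^{-1}\|J\|\leq|J(s)|+|J'(s)|\leq C\|J\|$.
\item If $J\neq0$ and $r>0$, the set $\{s\in[0,\ell]:|J(s)|\leq r\}$ has measure at most $Cr/\|J\|$.
\item Each time is conjugate to only finitely many times in $[0,\ell]$.
\end{enumerate}
\end{lemma}
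\begin{proof}
1) This is Gr\"onwall's inequality.

2) We may assume that $\|J\|=1$ and that $r$ is small. If $|J(s_0)|\leq r$, then $|J'(s_0)|\geq c_1>0$ by part 1. Taylor's formula gives $|J(s)|\geq\frac{c_1}2|s-s_0|-r$ for $|s-s_0|\leq c_2$. So the set meets each interval of length $c_2$ in a set of diameter at most $4r/c_1$.

3) Suppose distinct times $s_k\to s_*$ are conjugate to $s$. Choose $J_k\in L_s\cap L_{s_k}$ of norm one and pass to a subsequence with $J_k\to J$. Then $J\in L_s\cap L_{s_*}$. Since $L_s$ is Lagrangian, $0=\sigma(J_k,J)=J_k'(s_k)\cdot J(s_k)$. Dividing by $s_k-s_*$ and taking the limit gives $J'(s_*)=0$. Thus $J=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:triple}
If $s_1,s_2,s_3$ are distinct and pairwise non-conjugate, then there are $Z_j\in L_{s_j}$ with
\[
Z_1+Z_2+Z_3=0,\qquad \sigma(Z_1,Z_2)=\sigma(Z_2,Z_3)=\sigma(Z_3,Z_1)\in\{2\pi,-2\pi\}.
\]
\end{lemma}
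\begin{proof}
By transversality, $L_{s_3}=\{Z+GZ:Z\in L_{s_1}\}$ for an isomorphism $G:L_{s_1}\to L_{s_2}$. The bilinear form $\sigma(Z,GY)$ on $L_{s_1}$ is non-degenerate. It is symmetric because all three subspaces are Lagrangian. Hence some $Z_1$ has $|\sigma(Z_1,GZ_1)|=2\pi$. Take $Z_2=GZ_1$ and $Z_3=-Z_1-Z_2$.
\end{proof}

\subsection{The Schr\"odinger Flow}
Let $U(s)$ be the propagator of
\begin{equation}\label{eq:schr}
2i\p_s\psi=-\Delta_y\psi+\langle K(s)y,y\rangle\psi,\qquad y\in\R^n,
\end{equation}
with $U(0)=1$. It is a family of metaplectic operators; see \cite[Chapters 1 and 4]{Fol89}. In particular $U(s)$ is unitary, and for Schwartz $f$ the function $\psi(s)=U(s)f$ is smooth in $s$ with values in the Schwartz space. If also $\|f\|_{L^2}=1$, we call $\psi$ a \emph{profile}.

For a Jacobi field $Z$ let $W(Z)=\exp i\big(Z'(0)\cdot y-Z(0)\cdot D_y\big)$. These unitary operators satisfy the Weyl relations
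\begin{equation}\label{eq:weyl}
W(Z)W(Y)=e^{i\sigma(Z,Y)/2}W(Z+Y)=e^{i\sigma(Z,Y)}W(Y)W(Z).
\end{equation}
The Heisenberg equations for \eqref{eq:schr} are $y'=D_y$ and $D_y'=-Ky$. Therefore $Z'(s)\cdot y-Z(s)\cdot D_y$ is a constant of the motion, and
\begin{equation}\label{eq:egorov}
U(s)W(Z)U(s)^*=e^{iZ'(s)\cdot y}\qquad\text{if }Z\in L_s .
\end{equation}
The classical counterpart is that, for every Jacobi field $J$,
\begin{equation}\label{eq:classical}
\sigma(Z,J)=Z'(s)\cdot J(s)\qquad\text{if }Z\in L_s .
\end{equation}

\section{Screen Construction}\label{s:screens}
The goal of this section is a transverse model for Proposition \ref{prop:step}.

\begin{proposition}\label{prop:model}
Let $S\subset[0,\ell]$ be finite and let $\e>0$. There are a profile $\psi$ and a function $A\geq0$, with $A-1\in C_c^\infty\big(((0,\ell)\setminus S)\times\R^n\big)$, such that
\begin{equation}\label{eq:modelwave}
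\int_0^\ell\!\!\int_{\R^n}A|\psi|^2\,dy\,ds\leq\e,
\end{equation}
and, for every Jacobi field $J$ and every interval $I\subset[0,\ell]$,
\begin{equation}\label{eq:modelray}
\Big|\int_I\big(A(s,J(s))-1\big)\,ds\Big|\leq\e .
\end{equation}
\end{proposition}

\subsection{Screens at Finitely Many Times}
We begin with a general fact about almost commuting operators.

\begin{lemma}\label{l:eigen}
For every integer $r\geq1$ and every $\eta>0$ there is $\e_0>0$ with the following property. Suppose $W_1,\dots,W_r$ are unitary on $L^2(\R^n)$, and $W_jW_k=e^{i\theta_{jk}}W_kW_j$ with $|\theta_{jk}|\leq\e_0$. Then there are a normalized Schwartz function $f$ and numbers $\lambda_j$ of modulus one such that $\|(W_j-\lambda_j)f\|\leq\eta$ for all $j$.
\end{lemma}
\begin{proof}
Choose smooth real functions $\chi_1,\dots,\chi_p$ on the unit circle, each supported in an arc of length $\eta/4$, with $\sum\chi_l^2=1$. Below, implicit constants depend only on $r$ and $\eta$. For integers $\alpha,\beta$ we have $\|[W_j^\alpha,W_k^\beta]\|\leq|\alpha\beta|\e_0$. Expanding in Fourier series gives
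\[
\|[\chi_l(W_j),\chi_{l'}(W_k)]\|=O(\e_0).
\]

Fix a unit vector $f_0$. The squared norms of the $p^r$ vectors $\chi_{l_r}(W_r)\cdots\chi_{l_1}(W_1)f_0$ sum to one, so one of them, say $f_1$, has norm at least $p^{-r/2}$. Moving the $j$th factor to the left, we get $f_1=\chi_{l_j}(W_j)g_j+O(\e_0)$ for some $g_j$. Thus the spectral projection of $f_1$, with respect to $W_j$, onto the complement of $\supp\chi_{l_j}$ has norm $O(\e_0)$. For any $\lambda_j\in\supp\chi_{l_j}$ it follows that
\[
\|(W_j-\lambda_j)f_1\|\leq\frac\eta4\|f_1\|+O(\e_0)\leq\frac\eta2\|f_1\|,
\]
once $\e_0$ is small. Finally, approximate $f_1/\|f_1\|$ by a normalized Schwartz function.
\end{proof}

The next lemma is the core of the paper. The function $\kappa_j$ is the opacity of the screen at time $s_j$.

\begin{lemma}\label{l:screens}
Let $N\geq3$, let $s_1,\dots,s_N$ be distinct and pairwise non-conjugate, and let $\e>0$. There are a profile $\psi$ and smooth, globally Lipschitz functions $\kappa_j:\R^n\to[0,1]$ such that
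\begin{enumerate}
\item $\int\kappa_j(y)|\psi(s_j,y)|^2\,dy\leq\e$ for every $j$,
\item every Jacobi field $J$ has $\kappa_j(J(s_j))=1$ for all but at most two values of $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $0<\eta\leq1/3$ with $18N^2\eta^2\leq\e$. Let $\e_0$ be given by Lemma \ref{l:eigen} with $r=3\binom N3$.

1) For each three-element set $\tau\subset\{1,\dots,N\}$, let $Z^0_{\tau,j}\in L_{s_j}$, $j\in\tau$, be given by Lemma \ref{l:triple}. We will use
\[
Z_{\tau,j}=\sqrt{q_\tau}\,Z^0_{\tau,j},
\]
where $q_\tau$ is an odd positive integer. The Wronskians within a triple then equal $\pm2\pi q_\tau$. By \eqref{eq:weyl}, the three operators $W(Z_{\tau,j})$ commute and
\begin{equation}\label{eq:minus}
\prod_{j\in\tau}W(Z_{\tau,j})=e^{\pm i\pi q_\tau}=-1 .
\end{equation}

We choose the $q_\tau$ one at a time, so that all Wronskians between fields from different triples lie within $\e_0$ of $2\pi\Z$. At each stage we are given finitely many real numbers $c_k$, and need every $\sqrt{q}\,c_k$ to lie within $\e_0$ of $2\pi\Z$. By Dirichlet's approximation theorem there are arbitrarily large $x$ for which every $xc_k$ lies within $\e_0/2$ of $2\pi\Z$. The gaps between square roots of consecutive odd integers tend to zero, so a suitable $\sqrt q$ can be found near such an $x$.

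2) By \eqref{eq:weyl} we can apply Lemma \ref{l:eigen} to the operators $W(Z_{\tau,j})$. Let $f$ and $\lambda_{\tau,j}$ be the result, and put $\psi(s)=U(s)f$. Applying \eqref{eq:minus} to $f$ shows that
\begin{equation}\label{eq:lambda}
\Big|1+\prod_{j\in\tau}\lambda_{\tau,j}\Big|\leq3\eta\leq1 .
\end{equation}
Set $\xi_{\tau,j}=Z_{\tau,j}'(s_j)$ and
\[
G_j(y)=\sum_{\tau\ni j}\big|e^{i\xi_{\tau,j}\cdot y}-\lambda_{\tau,j}\big|^2,\qquad \kappa_j=\beta(G_j),
\]
where $\beta:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1/18]$ and equals $1$ on $[1/9,\infty)$. Then $\kappa_j\leq18G_j$, and \eqref{eq:egorov} gives
\[
\int\kappa_j|\psi(s_j)|^2\,dy\leq18\sum_{\tau\ni j}\|(W(Z_{\tau,j})-\lambda_{\tau,j})f\|^2\leq18N^2\eta^2\leq\e .
\]

3) Let $J$ be a Jacobi field and $\tau$ any triple. The three fields $Z_{\tau,j}$ sum to zero, so by \eqref{eq:classical}
\[
\prod_{j\in\tau}e^{i\xi_{\tau,j}\cdot J(s_j)}=1 .
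\]
Together with \eqref{eq:lambda}, this gives
\[
\sum_{j\in\tau}\big|e^{i\xi_{\tau,j}\cdot J(s_j)}-\lambda_{\tau,j}\big|\geq\Big|1-\prod_{j\in\tau}\lambda_{\tau,j}\Big|\geq1 .
\]
Hence $G_j(J(s_j))\geq1/9$, and so $\kappa_j(J(s_j))=1$, for at least one $j\in\tau$. Since $\tau$ was arbitrary, at most two indices can fail to have this property.
\end{proof}

\subsection{Thickening the Screens}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\eta>0$ be small. We prove both estimates with $C\eta$ in place of $\e$.

1) Choose $\theta\in C_c^\infty((0,\ell)\setminus S)$ with $0\leq\theta\leq1$ and $\int_0^\ell(1-\theta)\leq\eta$. Divide $[0,\ell]$ into $N\geq3$ intervals $I_j$ of length at most $\eta$. By Lemma \ref{l:jacobi} we can pick pairwise non-conjugate times $s_j\notin S$ in the interiors of the $I_j$. Let $\psi$ and $\kappa_j$ be given by Lemma \ref{l:screens} with accuracy $\eta$.

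Next choose $R$ so that $\int_{|y|>R}|\psi(s,y)|^2dy\leq\eta$ for all $s\in[0,\ell]$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ for $|y|\leq R$ and to $0$ for $|y|\geq2R$, with $|\nabla\chi|\leq C/R$.

Finally choose smooth $w_j\geq0$, compactly supported in the interior of $I_j$ and away from $S$, with $\int w_j=\int_{I_j}\theta$. We take $\supp w_j$ so close to $s_j$ that, for $s\in\supp w_j$,
\begin{gather}
\int\kappa_j|\psi(s)|^2\,dy\leq2\eta,\label{eq:thin1}\\
|\kappa_j(J(s))-\kappa_j(J(s_j))|\leq\eta\quad\text{whenever }\|J\|\leq R/\eta .\label{eq:thin2}
\end{gather}
Define
\[
A(s,y)=1-\theta(s)\chi(y)+\chi(y)\sum_jw_j(s)\kappa_j(y).
\]
This is non-negative, and $A-1$ has the required support.

2) We have $1-\theta\chi\leq(1-\theta)+(1-\chi)$. Using \eqref{eq:thin1}, the left side of \eqref{eq:modelwave} is at most $\eta+\ell\eta+2\ell\eta$.

3) With $w=\sum w_j$, write
\begin{equation}\label{eq:split}
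A-1=\chi\,(w-\theta)-\chi\sum_jw_j(1-\kappa_j).
\end{equation}
The primitive $\int_0^s(w-\theta)$ vanishes at the endpoints of each $I_j$, so it is bounded by $\eta$. By Lemma \ref{l:jacobi}, for $J\neq0$,
\[
\int_0^\ell\Big|\frac d{ds}\chi(J(s))\Big|ds\leq\frac{C\|J\|}R\,\big|\{s:|J(s)|\leq2R\}\big|\leq C ,
\]
and the left side vanishes for $J=0$. Integrating by parts, the first term of \eqref{eq:split} contributes at most $C\eta$ in absolute value to the integral in \eqref{eq:modelray}. The second term is non-positive. So that integral is at most $C\eta$ for every $J$.

For the lower bound there are two cases. If $\|J\|\geq R/\eta$, we use $A-1\geq-\chi$ and Lemma \ref{l:jacobi} to get
\[
\int_I(A(s,J(s))-1)\,ds\geq-\big|\{s:|J(s)|\leq2R\}\big|\geq-C\eta .
\]
If $\|J\|\leq R/\eta$, then \eqref{eq:thin2} and the second part of Lemma \ref{l:screens} give
\[
\sum_j\int w_j(s)\big(1-\kappa_j(J(s))\big)ds\leq2\eta+\ell\eta ,
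\]
and the lower bound follows from \eqref{eq:split}.
\end{proof}

\section{Reduction to a Single Step}\label{s:reduce}
Here we assume Proposition \ref{prop:step} and prove Theorems \ref{thm:main} and \ref{thm:Rd}. We first compare damped solutions with approximate undamped ones, as in \cite{Har89}. The constants do not involve the size of $a$.

\begin{lemma}\label{l:compare}
Let $v\in C_c^\infty([0,T]\times M)$ have $E(v,0)=1$, and put
\[
F=\int_0^T\|P_0v\|_{L^2}\,dt,\qquad Q=\int_0^T\!\!\int_Ma|\p_tv|^2\,dx\,dt .
\]
Then $\Ec_a(T)^{1/2}\geq1-Q^{1/2}-3F$.
\end{lemma}
\begin{proof}
Let $u$ solve \eqref{eq:dwe} with the Cauchy data of $v$, and let $w=u-v$. Then
\begin{align*}
\frac d{dt}E(w,t)&=-\operatorname{Re}\int\big(a\p_tw+a\p_tv+P_0v\big)\overline{\p_tw}\,dx\\
&\leq\frac14\int a|\p_tv|^2dx+\|P_0v\|_{L^2}\|\p_tw\|_{L^2}.
\end{align*}
So $X=\sup_{[0,T]}E(w,t)^{1/2}$ satisfies $X^2\leq Q/4+\sqrt2FX$, and therefore $X\leq\frac12Q^{1/2}+\sqrt2F$. The undamped energy inequality gives $E(v,T)^{1/2}\geq1-F$. The claim follows from $E(u,T)^{1/2}\geq E(v,T)^{1/2}-X$.
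\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarging $\Phi$, we may assume $\Phi(x)\geq e^x$. Let $\e_k=2^{-k}\delta$, $a_0=1$ and $B_0=1$. Given a smooth $0\leq a_{k-1}\leq B_{k-1}$, apply Proposition \ref{prop:step} with $b=a_{k-1}$, $T=k$ and $\e=\e_k$. Call the resulting functions $a_k$ and $v_k$. Set $B_k=BB_{k-1}$ and $\Omega_k=\supp(a_k-a_{k-1})$. Since $B_k$ does not depend on $h$, we can choose $h$ so small that
\begin{equation}\label{eq:small}
\vol(\Omega_k)\Big(\Phi(B_k)+B_k\sum_{j<k}j\,\|\p_tv_j\|_{L^\infty}^2\Big)\leq\e_k .
\end{equation}

In particular $\sum\vol(\Omega_k)\leq\delta$, so almost every point lies in finitely many $\Omega_k$. At such points $a_k$ is eventually constant, and we let $a=\lim a_k$. Almost everywhere,
\begin{equation}\label{eq:tail}
\Phi(a)\leq\Phi(1)+\sum_k\Phi(B_k)\mathbf 1_{\Omega_k},\qquad |a-a_j|\leq\sum_{k>j}B_k\mathbf 1_{\Omega_k}.
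\end{equation}
With \eqref{eq:small}, this proves (1), shows that $a\in L^p$ for all finite $p$, and shows that $a_j\to a$ in $L^1(M)$.

Every $a_j$ has $\|a_j-1\|_{\mathcal G}\leq\delta$. The geodesic flow preserves Liouville measure, so the integrals of $a_j$ over unit geodesic segments converge in $L^1(SM)$ to those of $a$. This gives the inequality in (2). The GGCC then follows from Lemma \ref{l:tube}.

Finally, \eqref{eq:small} and \eqref{eq:tail} give
\[
\int_0^j\!\!\int_Ma|\p_tv_j|^2\,dx\,dt\leq\e_j+\sum_{k>j}\e_k=2\e_j .
\]
By Lemma \ref{l:compare}, $\Ec_a(j)\to1$ as $j\to\infty$. Since $\Ec_a$ is non-increasing and at most $1$, it is identically $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
Apply Proposition \ref{prop:step} with $b=1$, $T=k$ and $\e=2^{-k}\delta$ to obtain $a_k$ and $v_k$. Choose a ball containing the supports of $a_k-1$ and of all $v_k(t)$. Translate the $k$th construction so that these balls are at mutual distance greater than $1$, and so that $\mu(|x|)\geq\sup a_k$ on the $k$th ball. Let $a=1+\sum_k(a_k-1)$. A unit segment meets at most one ball, which gives the bound on its integral. Lemma \ref{l:compare} again gives $\Ec_a(k)\to1$.
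\end{proof}

\section{Beam Construction}\label{s:beams}
We now prove Proposition \ref{prop:step} by placing the model of Section \ref{s:screens} in a tube of width $\sqrt h$. Fix $b$, $T$ and $\e$, and let $L=T+1$.

\subsection{Choice of the Geodesic}
A beam which follows a closed geodesic meets the same screens on every lap. The next lemma lets us either avoid this or make all laps identical.

\begin{lemma}\label{l:geodesic}
There are a geodesic $\gamma:\R\to M$ and $\ell\in(0,L]$ such that either
\begin{enumerate}
\item[(a)] $\ell=L$ and $\gamma$ has no period in $(0,L]$, or
\item[(b)] $\ell$ is the least period of $\gamma$, and every normal Jacobi field along $\gamma$ is $\ell$-periodic.
\end{enumerate}
In both cases the following set is finite:
\[
S=\{s\in[0,\ell]:\gamma(s)=\gamma(s')\text{ for some }s'\in[0,\ell],\ s'\neq s\}.
\]
\end{lemma}
\begin{proof}
If no geodesic satisfies (a), then $M$ is closed and the least period is a function on $SM$ with values in $(0,L]$. Periods are bounded below by the injectivity radius, and a limit of periods is a period. So this function is lower semicontinuous, and by Baire's theorem it has a point of continuity. Let $\gamma$ be the corresponding geodesic and $\ell$ its least period. All nearby orbits close up at a time near $\ell$, so the Poincar\'e map of $\gamma$ is the identity near $\gamma$. Its differential is the time $\ell$ map on normal Jacobi fields, which gives (b).

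Suppose that $\gamma(s)=\gamma(s')$. The two velocities cannot be opposite, since then $\gamma'$ would vanish at $(s+s')/2$. They are equal only if $s-s'$ is zero or a period. All other self-intersections are therefore transversal, and hence isolated. Compactness shows that $S$ is finite.
\end{proof}

Let $e_1(s),\dots,e_n(s)$ be a parallel orthonormal frame normal to $\gamma$, and let
\[
\Psi(s,x)=\exp_{\gamma(s)}\Big(\sum x_je_j(s)\Big).
\]
There is $r_0\in(0,1)$ such that, for each $s_0\in[0,L]$, the map $\Psi$ is a diffeomorphism on $\{|s-s_0|<2r_0,\ |x|<2r_0\}$. In these Fermi coordinates
\begin{equation}\label{eq:fermi}
g_{ss}=1-\langle K(s)x,x\rangle+O(|x|^3),\qquad g_{sj}=O(|x|^2),\qquad g_{jk}=\delta_{jk}+O(|x|^2),
\end{equation}
where $K$ is the curvature matrix appearing in the Jacobi equation along $\gamma$.

Apply Proposition \ref{prop:model} to $K$, $\ell$ and $S$, with an accuracy $\e'$ to be chosen, and obtain $A$ and $\psi$. From now on, constants $C$ may depend on $\gamma$, $b$ and $T$, but not on $\e'$, $A$ or $\psi$.

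Let $\Sigma\subset(0,\ell)\setminus S$ be the projection of $\supp(A-1)$ onto the $s$ variable. By compactness, local injectivity of $\Psi$, and the definition of $S$, there is $r_1\in(0,r_0)$ with the following property. If $s\in[0,\ell]$, $s'\in\Sigma$ and $|x|,|x'|\leq r_1$, then $\Psi(s,x)=\Psi(s',x')$ only when $(s,x)=(s',x')$. For small $h$ we can therefore define a smooth function $a_h$ by
\begin{equation}\label{eq:ah}
a_h(\Psi(s,x))=b(\Psi(s,x))\,A(s,x/\sqrt h),\qquad s\in[0,\ell],\ |x|\leq r_1,
\end{equation}
and $a_h=b$ elsewhere. The first claim of Proposition \ref{prop:step} holds with $B=\sup A$.

\subsection{Integrals Along Geodesics}

\begin{lemma}\label{l:rays}
We have $\limsup_{h\to0}\|a_h-b\|_{\mathcal G}\leq C\e'$.
\end{lemma}
\begin{proof}
Split $[0,\ell]$ into intervals of length at most $r_0$, and split $a_h-b$ accordingly using the variable $s$. Split each geodesic into pieces of length at most $r_2$, where $r_2$ is small and depends only on the Fermi charts. The number of pieces is at most $C$. So it is enough to consider one piece of $a_h-b$, a sequence $h\to0$, and geodesic segments of length at most $r_2$ which meet its support. These stay in one chart. Write them as $(s_h(t),x_h(t))$, with $t=0$ a time at which the support is met, so that $x_h(0)=O(\sqrt h)$.

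By \eqref{eq:fermi} the Christoffel symbols vanish on the axis, and
\begin{equation}\label{eq:geo}
x_h''=-K(s_h)x_h\,(s_h')^2+O\big(|x_h|^2+|x_h||x_h'|\big).
\end{equation}
In particular $|x_h''|\leq C|x_h|$. If $r_2$ is small, this implies
\[
|x_h(t)|\geq\tfrac12|t||x_h'(0)|-2|x_h(0)|,\qquad |t|\leq r_2 .
\]
After passing to a subsequence there are two cases.

If $|x_h'(0)|/\sqrt h\to\infty$, the time spent in the support tends to zero. Since $a_h-b$ is bounded uniformly in $h$, the integral tends to zero.

Otherwise $x_h$ and $x_h'$ are $O(\sqrt h)$, and $(s_h')^2=1+O(h)$. By \eqref{eq:geo}, along a further subsequence,
\[
s_h(t)\to s_0\pm t,\qquad x_h(t)/\sqrt h\to J(s_0\pm t)
\]
uniformly, for some Jacobi field $J$. We may also assume that the parameter intervals converge. The integral then tends to
\[
\int_Ib(\gamma(s))\big(A(s,J(s))-1\big)\,ds
\]
for some interval $I\subset[0,\ell]$. Integration by parts and \eqref{eq:modelray} bound this by $C\e'$.
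\end{proof}

\subsection{The Beam}
We use the classical beam ansatz, see \cite{Ral82}, with $\psi$ in place of a Gaussian. Fix $\phi\in C_c^\infty((0,r_0))$ with $\|\phi\|_{L^2}=1$. Fix also a cutoff $\chi_0$ supported in $\{|x|<r_1\}$ and equal to $1$ near $0$. For $0\leq t\leq T$ define, in the chart centered at $s_0=t$,
\[
\tilde v_h(t,s,x)=h^{1-n/4}e^{i(s-t)/h}\,\phi(s-t)\,\psi(s,x/\sqrt h)\,\chi_0(x),
\]
and extend by zero to $M$.

\begin{lemma}\label{l:beam}
As $h\to0$ we have $E(\tilde v_h,0)\to1$, $\sup_{[0,T]}\|P_0\tilde v_h\|_{L^2}\to0$, and
\[
\limsup_{h\to0}\int_0^T\!\!\int_Ma_h|\p_t\tilde v_h|^2\,dx\,dt\leq C\e' .
\]
\end{lemma}
\begin{proof}
1) Put $y=x/\sqrt h$. Since $\psi$ is Schwartz, each factor of $x$ gains $h^{1/2}$ in $L^2$, each derivative $\p_x$ costs $h^{-1/2}$, and terms containing derivatives of $\chi_0$ are $O(h^\infty)$. The volume density is $1+O(|x|^2)$. Hence $\|\p_t\tilde v_h\|_{L^2}$ and $\|\nabla\tilde v_h\|_{L^2}$ tend to $1$, while $\|\tilde v_h\|_{L^2}\to0$.

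By \eqref{eq:fermi},
\[
\Delta_g=\big(1+\langle Kx,x\rangle+O(|x|^3)\big)\p_s^2+\Delta_x+O(|x|^2)\p_x\p_{s,x}+O(|x|)\p_{s,x}.
\]
Using also $(\p_t+\p_s)\phi(s-t)=0$, we find
\[
P_0\tilde v_h=h^{-n/4}e^{i(s-t)/h}\phi\chi_0\,\big(-2i\p_s-\Delta_y+\langle Ky,y\rangle\big)\psi+O_{L^2}(h^{1/2}).
\]
The first term vanishes by \eqref{eq:schr}.

2) Suppose we are in case (b) of Lemma \ref{l:geodesic}. There is an orthogonal matrix $\mathsf O$, the holonomy of the frame, with $\Psi(s+\ell,x)=\Psi(s,\mathsf Ox)$. If we extend $A$ by $A(s+\ell,y)=A(s,\mathsf Oy)$, then \eqref{eq:ah} holds for all $s\in[0,L]$.

Periodicity of Jacobi fields means that $\mathsf OZ(s+\ell)=Z(s)$. Given $s$ and $\xi$, choose $Z$ with $Z(s)=0$ and $Z'(s)=\xi$. Then $Z\in L_s\cap L_{s+\ell}$, and two applications of \eqref{eq:egorov} give
\[
\int e^{i\xi\cdot\mathsf Oy}|\psi(s+\ell,y)|^2dy=\langle W(Z)\psi(0),\psi(0)\rangle=\int e^{i\xi\cdot y}|\psi(s,y)|^2dy .
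\]
Thus $|\psi(s+\ell,y)|=|\psi(s,\mathsf Oy)|$, and $\int A|\psi|^2dy$ is $\ell$-periodic in $s$. In both cases of Lemma \ref{l:geodesic}, \eqref{eq:modelwave} therefore gives
\[
\int_0^L\!\!\int A|\psi|^2\,dy\,ds\leq\lceil L/\ell\rceil\,\e' .
\]

3) By \eqref{eq:ah} and the change of variables $x=\sqrt h\,y$,
\[
\int_0^T\!\!\int_Ma_h|\p_t\tilde v_h|^2\leq\|b\|_{L^\infty}\int_0^T\!\!\int_0^L\!\!\int|\phi(s-t)|^2A|\psi|^2\,dy\,ds\,dt+o(1).
\]
Integrating first in $t$ and using step 2 proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Choose $\e'$ so that $C\e'\leq\e/2$ in Lemmas \ref{l:rays} and \ref{l:beam}. Let $a_h$ be given by \eqref{eq:ah}, and let $v_h=E(\tilde v_h,0)^{-1/2}\tilde v_h$. The first claim was noted after \eqref{eq:ah}. The other two follow from the lemmas when $h$ is small.
\end{proof}

\section{Bounded Damping on Spheres}\label{s:sphere}
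Along a great circle $K$ is the identity matrix, so \eqref{eq:schr} is the harmonic oscillator. Its variables separate, and $|\psi|$ is $2\pi$-periodic in $s$. We write $\mathbb T=\R/2\pi\Z$.

\subsection{Products of Screens}

\begin{lemma}\label{l:product}
For each $N\geq3$ there is an integer $Q$ with the following property. For every $n\geq Q$ there are a compact set $Y\subset\mathbb T\times\R^n$ and a profile $\psi_n$ such that
\[
\frac1{2\pi}\int_Y|\psi_n|^2\,dy\,ds\geq1-2e^{-N\lfloor n/Q\rfloor/4},
\]
while every Jacobi field $J$ satisfies
\[
\frac1{2\pi}\big|\{s\in\mathbb T:(s,J(s))\in Y\}\big|\leq\frac4N .
\]
\end{lemma}
\begin{proof}
1) We start with one transverse variable. Any times $0<s_1<\dots<s_N<\pi$ are pairwise non-conjugate. Apply Lemma \ref{l:screens} with $\e=1/100$. If $R$ is large, the compact sets
\[
Y_j=\{y\in\R:|y|\leq R,\ \kappa_j(y)\leq1/2\}
\]
satisfy $\int_{Y_j}|\psi(s_j)|^2\geq19/20$. For large $Q$, the intervals $I_j=[s_j,s_j+2\pi/Q)$ are disjoint and
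\begin{equation}\label{eq:pass}
\int_{Y_j}|\psi(s,y)|^2dy\geq\frac9{10},\qquad s\in I_j .
\end{equation}

We claim that if $Q$ is large, then for each scalar Jacobi field $J$ there are at most two $j$ such that $J(t_j)\in Y_j$ for some $t_j\in I_j$. Suppose there are three. Two of the times $t_j$ are separated modulo $\pi$, uniformly in large $Q$, and $|J|\leq R$ at both. So $\|J\|$ is bounded independently of $Q$. It follows that $\kappa_j(J(s_j))\leq\frac12+O(1/Q)<1$ for three indices, contradicting Lemma \ref{l:screens}. We now fix $Q$.

2) Let $p=\lfloor n/Q\rfloor$. Label $pQ$ of the coordinates of $\R^n$ as $y_{l,i}$, with $0\leq l<Q$ and $1\leq i\leq p$. Let $\psi_n$ be the product of the functions $\psi(s-2\pi l/Q,y_{l,i})$, and of a copy of $\psi$ in each remaining coordinate.

Say that $(l,i)$ is \emph{tested} at time $s$ if $s-2\pi l/Q\in I_j$ modulo $2\pi$ for some $j$. Say that it \emph{passes} if in addition $y_{l,i}\in Y_j$. For each $j$, the translates of $I_j$ tile $\mathbb T$. So exactly $Np$ coordinates are tested at each time.

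Let $Y$ be the closure of the set of $(s,y)$ with $|y|\leq R'$ at which at least $Np/2$ coordinates pass. Taking the closure affects only finitely many values of $s$. Under the probability measure $|\psi_n(s)|^2dy$ the coordinates are independent. By \eqref{eq:pass} and Hoeffding's inequality \cite{Hoe63}, the probability that fewer than $Np/2$ of them pass is at most
\[
e^{-2(2/5)^2Np}\leq e^{-Np/4}.
\]
The first estimate follows when $R'$ is large.

3) Along a Jacobi field, step 1 shows that each coordinate passes for a total time of at most $4\pi/Q$. So the number of passing coordinates has integral at most $4\pi p$ over $\mathbb T$. By Chebyshev's inequality, this number is at least $Np/2$ on a set of measure at most $8\pi/N$.
\end{proof}

\subsection{Spherical Harmonics}
Parametrize $\mathbb S^d\subset\mathbb C\times\R^n$, up to a null set, by
\[
(z,x)=\big(\sqrt{1-|x|^2}\,e^{is},x\big),\qquad s\in\mathbb T,\ |x|<1 .
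\]
The volume measure is $ds\,dx$.

\begin{lemma}\label{l:harmonics}
For every profile $\psi$ there are $L^2$-normalized spherical harmonics $\varphi^{(k)}$ of degree $k$ such that
\[
k^{-n/2}|\varphi^{(k)}(s,y/\sqrt k)|^2\longrightarrow\frac1{2\pi}|\psi(s,y)|^2\quad\text{in }L^1(\mathbb T\times\R^n),
\]
where the left side is extended by zero for $|y|\geq\sqrt k$.
\end{lemma}
\begin{proof}
By a diagonal argument we may assume that $\psi$ is a finite sum
\[
\psi=e^{-ins/2}\sum_\alpha c_\alpha e^{-i|\alpha|s}H_\alpha(y)e^{-|y|^2/2}.
\]
Here the Hermite polynomial $H_\alpha$ is $y^\alpha$ minus its projection, in $L^2(e^{-|y|^2}dy)$, onto polynomials of degree less than $|\alpha|$. Define $H^k_\alpha$ in the same way using the weight $(1-|y|^2/k)_+^{k-|\alpha|}$. The moments of the weights converge, so the coefficients of $H_\alpha^k$ converge to those of $H_\alpha$.

The polynomial $z^{k-|\alpha|}H^k_\alpha(\sqrt k\,x)$ has degree $k$. On the sphere, any monomial of lower degree with the same frequency in $s$ equals $z^{k-|\alpha|}(1-|x|^2)^jx^\beta$ with $2j+|\beta|<|\alpha|$. So our polynomial is orthogonal to all polynomials of degree less than $k$, and its restriction is a spherical harmonic of degree $k$. By dominated convergence,
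\[
e^{-iks}\sum_\alpha c_\alpha z^{k-|\alpha|}H^k_\alpha(\sqrt k\,x)\Big|_{x=y/\sqrt k}\longrightarrow e^{ins/2}\psi(s,y)\quad\text{in }L^2(\mathbb T\times\R^n).
\]
Normalizing the sum completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
1) Fix $N\geq12/\delta$, and let $Q$, $Y$ and $\psi_n$ be as in Lemma \ref{l:product}. Set
\[
Y^{(k)}=\{(s,x):(s,\sqrt k\,x)\in Y\}\subset\mathbb S^d .
\]
Apply Lemma \ref{l:harmonics} to $\psi_n$. For large $k$, the mass of $\varphi^{(k)}$ outside $Y^{(k)}$ is at most $3e^{-N\lfloor n/Q\rfloor/4}$. This is at most $e^{-cd}$ for $d\geq d_0$, where $c$ and $d_0$ depend only on $\delta$.

2) We show that for large $k$, every great circle has at most the fraction $\delta/2$ of its length in $Y^{(k)}$. Consider any sequence of great circles, indexed by $k\to\infty$. Their $x$ components have the form $x_k(t)=\xi_k\cos t+\zeta_k\sin t$. If $\sqrt k(|\xi_k|+|\zeta_k|)\to\infty$, then the time spent in $Y^{(k)}$ tends to zero by Lemma \ref{l:jacobi}. Otherwise, along a subsequence, $(s_k(t),\sqrt k\,x_k(t))$ converges uniformly to $(s_0\pm t,J(s_0\pm t))$ for a Jacobi field $J$. Since $Y$ is closed, Fatou's lemma bounds the upper limit of the fraction by $4/N\leq\delta/3$. This proves the claim.

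3) In the space of unoriented great circles, choose $\gamma_1,\gamma_2,\dots$ with pairwise disjoint neighborhoods $\mathcal U_i$. Rotate the construction so that $\{x=0\}$ becomes $\gamma_i$, and take $k=k_i$ large and increasing in $i$. Call the resulting set $Y_i$ and the resulting eigenfunction $\varphi_i$. Circles outside $\mathcal U_i$ have $|\xi|+|\zeta|$ bounded below in the rotated coordinates. So by Lemma \ref{l:jacobi}, once $k_i$ is large, they have at most the fraction $2^{-i-1}\delta$ of their length in $Y_i$.

Let $\omega=\mathbb S^d\setminus\bigcup_iY_i$. A great circle belongs to at most one $\mathcal U_i$, so the fraction of its length outside $\omega$ is at most $\delta/2+\sum_i2^{-i-1}\delta=\delta$. By step 1, $\int_\omega|\varphi_i|^2\leq e^{-cd}$.

For the last claim, write $(m-\Delta)\varphi_i=\lambda^2\varphi_i$ and apply Lemma \ref{l:compare} to $v=\lambda^{-1}e^{i\lambda t}\varphi_i$. This gives $\Ec_{\mathbf 1_\omega}(T)^{1/2}\geq1-(Te^{-cd})^{1/2}$.
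\end{proof}

\appendix
\section{From Geodesics to Tubes}

\begin{lemma}\label{l:tube}
Let $M$ be closed and $0\leq a\in L^1(M)$. If $\int_0^1a(c(t))\,dt\geq c_0>0$ for almost every geodesic $c$, then the GGCC holds with $T_0=1$.
\end{lemma}
\begin{proof}
Let $G^t$ be the geodesic flow on $SM$ and $\pi:SM\to M$ the projection. Fix a segment $\gamma(t)=\pi G^t\rho$, $0\leq t\leq1$, and a small $r>0$. There is $c_1>0$, depending only on $M$, such that the ball $V\subset SM$ of radius $c_1r$ about $\rho$ has $G^tV$ within distance $r$ of $G^t\rho$ for $0\leq t\leq1$. By invariance of Liouville measure,
\[
c_0|V|\leq\int_V\int_0^1a(\pi G^t\rho')\,dt\,d\rho'=\int_Ma(x)\int_0^1\big|S_xM\cap G^tV\big|\,dt\,dx .
\]
The set $S_xM\cap G^tV$ has measure at most $Cr^{d-1}$. It is empty unless $x$ is within distance $r$ of $\gamma(t)$. For fixed $x$ this happens on a set of times of measure at most $Cr$, and only if $x\in\Gamma(\gamma,r)$. Since $|V|\geq C^{-1}r^{2d-1}$, we obtain
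\[
\int_{\Gamma(\gamma,r)}a\,dx\geq C^{-1}c_0r^{d-1}.
\]
Finally $\vol\Gamma(\gamma,r)\leq Cr^{d-1}$, and all constants are independent of $\gamma$ and $r$.
\end{proof}

\end{document}
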